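# Global Validity and Sharp Lifespan of the Non-Conservative Variational Approximation for Nonlinear Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi, Carretero-González and Kevrekidis [arXiv:1508.07040] extended Galley's variational principle to the nonlinear Schrödinger (NLS) equation and tested the resulting non-conservative variational approximation (NCVA) numerically. For their example of density dependent loss of small strength $\epsilon$, we prove sharp error bounds. Even data near the soliton stay, for all time, within relative uniform distance $O(\epsilon)$ of a soliton of amplitude $(1+8\epsilon t/3)^{-1/2}$. The four-parameter NCVA is therefore globally valid, up to a phase. The six-parameter chirped NCVA is not. Its error grows like $\epsilon(1+\epsilon t)^{1/4+3/(4\pi^2)}$ and is of order one at $t\sim\epsilon^{-(5\pi^2+3)/(\pi^2+3)}$. We also deduce that the decay law $(t\log t)^{-1/2}$, known for small data or strong loss, fails for large data and weak loss.

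## 1. Introduction

Variational approximations replace a wave equation by a few ordinary differential equations for the parameters of an ansatz. They come with no error estimate, and they can predict instabilities that the wave equation does not have [1].

Building on Galley's principle [2], Ref. [3] formulated the NCVA for the NLS equation. It showed that the method agrees with the perturbed variational and Kantorovich [4] methods, and it supported its accuracy by simulations on finite time intervals. Its nonlinear test case is

$$iu_t+\tfrac12u_{xx}+|u|^2u=-i\epsilon|u|^2u,\qquad x\in\mathbb R, \tag{1}$$

which models two-photon absorption. The adiabatic decay of solitons of (1) has long been known at a formal level [5].

The rigorous results closest to this problem are of three kinds.

- For $\epsilon=0$, solitons are asymptotically stable [6, 7, 8].
- For non-Hamiltonian perturbations of KdV-type equations, solitons have been followed up to times $\epsilon^{-1}\log(1/\epsilon)$ [9], or while the amplitude stays in a fixed compact range [10].
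- For (1) itself, $\|u\|_\infty\lesssim(t\log t)^{-1/2}$ holds for small data [11], and for large data if $\epsilon\ge1/\sqrt3$ [12]. For large data and small $\epsilon$, the recent result of [13] is $\|u\|_2\lesssim(\log t)^{-1/3}$.

To our knowledge, no earlier result follows a soliton of (1) for all time. The difficulty is that the problem is scale invariant. Soliton and radiation both decay like $t^{-1/2}$, and the linearized operator has a threshold resonance, so they never decouple. We show that the loss amplifies this resonance, but the spreading of the soliton damps it twice as strongly.

Section 2 recalls the reduced equations, then states and proves the global estimate. Section 3 applies it to two ansätze and to large-data decay. Section 4 gives conclusions and open problems.

## 2. Non-conservative Variational Approximation and its Justification

### 2.1. Reduced equations and main estimate

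For an ansatz $u_A$ with real parameters $p$, the NCVA equations of [3] are

$$\operatorname{Re}\int\big(i\partial_tu_A+\tfrac12\partial_x^2u_A+(1+i\epsilon)|u_A|^2u_A\big)\,\overline{\partial_pu_A}\,dx=0 .$$

The ansatz used there is

$$u_A=A\operatorname{sech}(\eta(x-\xi))\,e^{i(\mu(x-\xi)^2+c(x-\xi)+\phi)} .$$

By translation and Galilean invariance we take $\xi=c=0$. The shape parameters then obey [3]

$$\dot A=-\Big(\frac23+\frac2{\pi^2}\Big)\epsilon A^3-A\mu,\quad
\dot\eta=-2\mu\eta-\frac{4}{\pi^2}\epsilon A^2\eta,\quad
\dot\mu=\frac2{\pi^2}\eta^2(\eta^2-A^2)-2\mu^2. \tag{2}$$

The four-parameter ansatz has $\eta=A$ and $\mu=0$. Its $\phi$-equation is $\dot A=-\frac43\epsilon A^3$, whose solution with $A(0)=1$ is

$$a_*(t)=(1+8\epsilon t/3)^{-1/2}.$$

Put $Q=\operatorname{sech}y$, $T=\tanh y$ and $h=\frac23(y^2-\log\cosh y)$. Let $\Sigma=\{f\in H^1:xf\in L^2\}$, a space in which (1) is globally well posed [13].

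**Theorem 1.** *For each $M\ge0$ there are $\epsilon_0,C>0$ with the following property. Let $0<\epsilon\le\epsilon_0$, and let $u(0)$ be even with $\|u(0)-Q\|_\Sigma\le M\epsilon$. Then there are real functions $a(t),\theta(t)$ such that, for all $t\ge0$,*

$$|a/a_*-1|\le C\epsilon,\qquad
\sup_x\big|u-ae^{i\theta}Q(ax)e^{i\epsilon h(ax)}\big|\le Ca\big(\epsilon(1+t)^{-1/2}+\epsilon^{5/4}\big). \tag{3}$$

The proof occupies the rest of this section. We work with Schwartz data. The general case follows from continuous dependence in $\Sigma$, since the estimates are uniform and the functions $a,\theta$ constructed below are uniformly Lipschitz.

### 2.2. Self-similar profile and modulation

Write $\partial=\partial_y$ and $\Lambda=1+y\partial$. Let $\|\cdot\|$ be the $L^2$ norm, and set

$$\|f\|_\pm=\|e^{\pm|y|/8}f\|+\|e^{\pm|y|/8}f'\| .$$

Let $\mathcal S$ be the class of smooth functions all of whose derivatives are $O(e^{-\sigma|y|})$ for every $\sigma<1$. Define

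$$\mathcal L_0=\tfrac i2(\partial^2-1),\qquad \mathcal Lv=\mathcal L_0v+i(2Q^2v+Q^2\bar v).$$

For real $v_1,v_2$ we have $\mathcal L(v_1+iv_2)=L_-v_2-iL_+v_1$, where $L_\pm=\frac12(1-\partial^2)-(2\pm1)Q^2$. On even functions in $\mathcal S$, $L_+$ is invertible, while $L_-$ has kernel $\mathbb RQ$ and range $Q^\perp$ [14].

We seek an even $P=Q+\sum_{j=1}^5\epsilon^jP_j$ and a real $\beta=\sum_{j=1}^5\epsilon^j\beta_j$ such that

$$R:=\beta\Lambda P+\mathcal L_0P+(i-\epsilon)|P|^2P=O(\epsilon^6)\quad\text{in }\mathcal S .$$

At order $j$, the quantity $\mathcal LP_j+\beta_j\Lambda Q$ is prescribed by lower orders. Since $\int Q\Lambda Q=1$, the choice of $\beta_j$ makes this equation solvable.

At first order, $\beta_1=\int Q^4=\frac43$. We may take $P_1=ihQ$, because $\frac12(Q^2h')'=\frac43Q\Lambda Q-Q^4$. The logarithmic part of $h$ is the Pereira–Stenflo chirp [15].

Now write

$$u=ae^{i\theta}(P+v)(s,y),\qquad y=ax,\quad ds=a^2dt,\quad b=-a_s/a,\quad \theta_s=\tfrac12+\omega .$$

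With $\Omega(f,g)=\operatorname{Im}\int f\bar g$, we impose

$$\Omega(v,\Lambda Q)=\Omega(v,iQ)=0. \tag{4}$$

Since $\Omega(\Lambda Q,iQ)=-1$, the implicit function theorem determines $a,\theta$ as long as $\|v\|_\infty$ is small. Initially $|a-1|+\|v\|_\Sigma=O(\epsilon)$. The even function $v$ solves

$$v_s=\mathcal Lv+b\Lambda v-i\omega v+(b-\beta)\Lambda P-i\omega P+R+Vv+N+g. \tag{5}$$

Here $N=(i-\epsilon)(2P|v|^2+\bar Pv^2)$, $g=(i-\epsilon)|v|^2v$, and

$$\begin{aligned}Vv&=(i-\epsilon)(2|P|^2v+P^2\bar v)-i(2Q^2v+Q^2\bar v)\\&=-2\epsilon Q^2v-\epsilon(1+2h)Q^2\bar v+O(\epsilon^2),\end{aligned} \tag{6}$$

where the remainder has coefficients in $\mathcal S$.

### 2.3. Conjugation to the free flow

We use an operator form of Kaup's squared eigenfunctions [16]. Related conjugations appear in [17, 18]. Put $H=\partial^2-2T\partial+T^2$ and

$$\mathcal Wz=Hz-Q^2\bar z,\qquad \mathcal Av=H^*v+Q^2\bar v .$$

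Then $\Omega(\mathcal Wz,v)=\Omega(z,\mathcal Av)$. The operator identities

$$(\tfrac12\partial^2+2Q^2)H-\tfrac12H\partial^2=Q^4,\qquad
(\tfrac12\partial^2-1+2Q^2)Q^2+\tfrac12Q^2\partial^2=Q^2H$$

give $\mathcal{LW}=\mathcal{WL}_0$. Taking $\Omega$-adjoints gives $\mathcal{AL}=\mathcal L_0\mathcal A$.

On imaginary parts, $\mathcal{AW}$ acts as $(\partial+T)^2(\partial^2-2T\partial+1)$, which multiplies $e^{iky}$ by $(1+k^2)^2$. On real parts it acts as the adjoint of this operator. Hence $\mathcal{AW}=(1-\partial^2)^2$.

Moreover, $\mathcal A$ acts as $Q(\partial^2+2Q^2)Q^{-1}$ on real parts and as $Q\partial^2Q^{-1}$ on imaginary parts. Its even kernel is therefore spanned over $\mathbb R$ by $\Lambda Q$ and $iQ$.

Set

$$G=(1-\partial^2)^{-1},\qquad \mathcal B=G\mathcal A,\qquad \mathcal C=\mathcal WG,\qquad q=\mathcal Bv .$$

Then $\mathcal{BC}=1$, so $v-\mathcal Cq\in\ker\mathcal A$. This difference also satisfies (4). It therefore vanishes, and $v=\mathcal Cq$.

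The operators $G$, $\partial G$ and $T$ are bounded on every $L^p$ and in the norms $\|\cdot\|_\pm$. Call an operator *local* if it is a finite linear combination of products of these and of maps $f\mapsto\varphi f$, $f\mapsto\varphi\bar f$ with $\varphi\in\mathcal S$, each product containing at least one such map. A local operator $L$ satisfies $\|Lf\|_+\lesssim\|f\|_-$. We write $\equiv$ for equality modulo local operators.

We have $T^2\equiv1$ and $[G,T]=G(\partial Q^2+Q^2\partial)G\equiv0$, and likewise $[\partial G,T]\equiv0$. We also have

$$\begin{gathered}\partial^2G^2=G^2-G,\qquad [y,G]=-2\partial G^2,\qquad [y,\partial G]=G-2G^2,\\ [G,\Lambda]=2(G^2-G),\qquad [\partial G,\Lambda]=\partial(2G^2-G).\end{gathered} \tag{7}$$

In particular, commutators of local operators with $y$, $\partial$ or $\Lambda$ are local. From the definitions,

$$\mathcal B\equiv\mathcal B_0:=2G-1+2T\partial G,\qquad \mathcal C\equiv\mathcal C_0:=2G-1-2T\partial G .$$

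By (7), $[\mathcal B,\Lambda]\equiv4(G^2-G)+2T\partial(2G^2-G)$. Multiplying by $\mathcal C_0$ gives

$$[\mathcal B,\Lambda]\mathcal C\equiv2T\partial G\equiv\mathcal K:=T\partial G+\partial GT .$$

The operator $\mathcal K$ is bounded and skew-adjoint on $L^2$, and it preserves parity.

Applying $\mathcal B$ to (5) now yields

$$\mathcal Dq=b\mathcal Kq+f+\mathcal Bg,\qquad \mathcal D:=\partial_s-\mathcal L_0-b\Lambda+i\omega, \tag{8}$$

where

$$f=b([\mathcal B,\Lambda]\mathcal C-\mathcal K)q+\omega(i\mathcal B-\mathcal Bi)v+\mathcal B\big[((b-\beta)\Lambda-i\omega)(P-Q)+R+Vv+N\big].$$

### 2.4. Norms and bootstrap assumptions

Let $\tau=t+\tau_0$, where $\tau_0$ is a large absolute constant. Put $\lambda=a^2\tau$, so that $\lambda_s=1-2b\lambda$. The rescaled Galilean operator is $J=y+i\lambda\partial$. Define

$$w=(J+2TG)q,\qquad m=e^{i\theta}\!\int q\,dy,$$

$$Y=\lambda^{-1/4}\|w\|,\qquad Z=|m|+Y,\qquad X=\lambda^{1/2}\|v\|_\infty .$$

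The correction $2TG$ will cancel a non-local commutator. Weighted norms of this type go back to [19], and [20] lets them grow at the self-similar rate.

For $\lambda\ge1$ and $F\in\Sigma$, write $F=\lambda^{-1/2}e^{iy^2/2\lambda}\psi(y/\lambda)$, so that $\|\psi'\|=\|JF\|$. Then

$$\Big|\psi(\xi)-(2\pi i)^{-1/2}\!\int F\Big|\lesssim(\lambda^{-1/4}+|\xi|^{1/2})\|JF\|, \tag{9}$$

$$\Big\|F-(2\pi i\lambda)^{-1/2}\!\int F\Big\|_-\lesssim\lambda^{-3/4}\|JF\|+\lambda^{-3/2}\Big|\int F\Big|, \tag{10}$$

$$\|GF\|\lesssim\Big|\int F\Big|+\|JF\|. \tag{11}$$

To prove (9), integrate $\int F=\lambda^{1/2}\int e^{i\lambda\xi^2/2}\psi\,d\xi$ by parts on each half-line. The Fresnel tail is $O((1+\lambda^{1/2}|\xi|)^{-1})$, so its $L^2$ norm is $O(\lambda^{-1/4})$. This gives the case $\xi=0$, and Cauchy–Schwarz gives the rest.

Estimate (10) follows from (9) and $i\lambda F'=JF-yF$. For (11), the derivative of $e^{i\lambda k^2/2}\hat F(k)$ has norm comparable to $\|JF\|$, so $|\hat F(k)|\lesssim|\int F|+|k|^{1/2}\|JF\|$.

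**Lemma 2.** *Let $q_0=(2\pi i\lambda)^{-1/2}e^{-i\theta}m$. If $\lambda$ exceeds an absolute constant, then*

$$\|q\|_-+\|v\|_-+\sup_{|y|\le3\sqrt\lambda}|v|\lesssim\lambda^{-1/2}Z,\qquad
\|q-q_0\|_-\lesssim\lambda^{-1/2}(Y+\lambda^{-1/4}Z),$$

$$\|Jv\|\lesssim\lambda^{1/2}Z,\qquad \|Jv\|_{L^2(|y|\ge\sqrt\lambda)}\lesssim\lambda^{1/4}Y+Z .$$

*Proof.* Put $\tilde v=\mathcal C_0q$. By (7), $[y,\mathcal C_0]\equiv\mathcal C_0\,2TG$. Hence

$$J\tilde v=\mathcal C_0w+Lq-2Q^2G(i\lambda q')$$

with $L$ local. Substituting $i\lambda q'=w-(y+2TG)q$ gives $\|J\tilde v\|\lesssim\|w\|+\|q\|_-$. Also $\int\tilde v=\int q+2\int Q^2Gq$, so $|\int\tilde v|\lesssim|m|+\|q\|_-$.

Since $G\equiv\mathcal B_0G\mathcal C_0$, applying (11) to $\tilde v$ gives

$$\|Jq\|\le\|w\|+2\|Gq\|\lesssim\|w\|+|m|+\|q\|_- .$$

By (10), $\|q\|_-\lesssim\lambda^{-1/2}|m|+\lambda^{-3/4}\|Jq\|$. For large $\lambda$ the last term can be absorbed, so

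$$\|Jq\|+\|J\tilde v\|\lesssim\lambda^{1/4}Y+|m| .$$

The claims now follow from (10) for $q$, from (9) for $\tilde v$, and from $\|v-\tilde v\|_+\lesssim\|q\|_-$. ∎

At $t=0$ we have $X+Z\le K_0\epsilon$ for some $K_0=K_0(M,\tau_0)\ge1$. Set

$$K=16K_0,\qquad \kappa=\sqrt\epsilon/20,\qquad D(\tau)=K\big(\epsilon(\tau_0/\tau)^\kappa+\epsilon^4\big).$$

We assume on some time interval that

$$Z\le D,\qquad X\le\epsilon^{1/2},\qquad|b-\beta|\le\epsilon^{3/2}, \tag{12}$$

and we improve all three bounds. They hold strictly at $t=0$ (for the third, see (15)). Up to and including (18), implicit constants are absolute once $\epsilon$ is small in terms of $M$ and $\tau_0$.

Since $(a^{-2})_t=2b\in[2\epsilon,3\epsilon]$, we have

$$\lambda\ge\tau_0/2,\qquad \tfrac15\min(\tau,\epsilon^{-1})\le\lambda\le2\min(\tau,\epsilon^{-1}). \tag{13}$$

In particular, $b\lambda\lesssim1$ and $\epsilon^6\lesssim\epsilon^{3/2}\lambda^{-1/2}D$.

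Next, $J(|v|^2v)=2|v|^2Jv-v^2\overline{Jv}$. Lemma 2 and (9) at $\xi=0$ therefore give

$$\|g\|_-\lesssim\epsilon\lambda^{-3/2}D,\qquad\|Jg\|\lesssim\epsilon\lambda^{-1/2}D,\qquad\Big|\int g\Big|\lesssim\epsilon\lambda^{-3/4}D. \tag{14}$$

Differentiate (4) using (5). The term $\mathcal Lv$ drops out, because $\mathcal L(iQ)=0$ and $\mathcal L\Lambda Q=iQ$. Together with the formula for $f$, this gives

$$|b-\beta|+|\omega|+\|f\|_+\lesssim\rho:=\epsilon\lambda^{-1/2}D+\lambda^{-1}D^2. \tag{15}$$

Here $\rho\lesssim K^2\epsilon^2$, which improves the third bound in (12). Note also that $\lambda\rho\lesssim\lambda^{-1/2}D$.

### 2.5. The weighted estimate

Using $\lambda_s=1-2b\lambda$, one checks that $(\mathcal D+b)J=J\mathcal D$. By (7), modulo local operators with bounded coefficients,

$$(\mathcal D+b)\,2TG\equiv2TG\,\mathcal D+2bT(2G^2-G),$$

$$bJ\mathcal K\equiv b\mathcal KJ-2bT(2G^2-G),\qquad TG\mathcal K\equiv\mathcal KTG .$$

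The terms $2bT(2G^2-G)$ cancel, so (8) becomes

$$(\mathcal D+b)w=b\mathcal Kw+F_1+F_2,\qquad F_2=(J+2TG)\mathcal Bg .$$

Here $F_1$ is $(J+2TG)f$ plus local operators applied to $q$. The functions $w,F_1,F_2$ are odd.

By (7), both $[y,\mathcal B_0]$ and $TG\mathcal B_0$ are, modulo local operators, bounded operators times $G$. Also $[\partial,\mathcal B_0]$ is local. So (11), (14) and (15) give

$$\|yF_1\|\lesssim\lambda^{-1/2}D,\qquad
\|F_2\|\lesssim\|Jg\|+\|Gg\|+\lambda\|g\|_-\lesssim\epsilon\lambda^{-1/2}D. \tag{16}$$

Return to the variables $(t,x)$ by setting $W=e^{i\theta}w(s,ax)$ and $H_j=a^2e^{i\theta}F_j(s,ax)$. Then $\|W\|=\tau^{1/4}Y$ and

$$W_t-\tfrac i2W_{xx}=a^2b\,\mathcal K_aW+H_1+H_2,$$

where $\mathcal K_a$ is the rescaling of $\mathcal K$.

We need Kato smoothing for odd functions. If $U_t-\frac i2U_{xx}=E_1+E_2$ on a time interval starting at $t_1$, with $U,E_1,E_2$ odd, then

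$$\|U/x\|_{L^2_{t,x}}\lesssim\|U(t_1)\|+\|xE_1\|_{L^2_{t,x}}+\|E_2\|_{L^1_tL^2_x}. \tag{17}$$

Indeed, the kernel of the Dirichlet resolvent on the half-line is $O(\min(x,x'))$, uniformly in the spectral parameter. After division by $xx'$ it is $O(1/\max(x,x'))$, and hence bounded on $L^2$ by Schur's test. Kato's theorem [21] and Minkowski's inequality then give (17).

Consider $\tau\in[\tau_j,2\tau_j]$, where $\tau_j=2^j\tau_0$. On this interval, (13) and (16) give

$$\mathcal H:=\|xH_1\|_{L^2_{t,x}}+\|H_2\|_{L^1_tL^2_x}\lesssim\sup\,(\tau/\lambda)^{1/4}D\lesssim\big(1+(\epsilon\tau_j)^{1/4}\big)D(\tau_j).$$

Let $\mathcal M=\sup\|W\|$ on the same interval. Since $\int a^2b\,dt\lesssim1$ there, (17) gives $\|W/x\|_{L^2_{t,x}}\lesssim\mathcal M+\mathcal H$. The skew-adjoint term does not contribute to the $L^2$ identity, so

$$\mathcal M^2\le\|W(\tau_j)\|^2+C\mathcal H(\mathcal M+\mathcal H),\qquad\text{and hence}\qquad\mathcal M\le\|W(\tau_j)\|+C'\mathcal H .$$

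Summing over $j$ and using $D(\tau_j)\le(\tau/\tau_j)^\kappa D(\tau)$, we obtain

$$Y\le(\tau_0/\tau)^{1/4}K_0\epsilon+C_1(\tau^{-1/5}+\epsilon^{1/4})D, \tag{18}$$

with $C_1$ absolute. Fix $\tau_0$ so large that Lemma 2 applies and $C_1\tau_0^{-1/5}\le\frac18$. Then $Y\le D/3$ for small $\epsilon$.

From now on constants may depend on $M$. By (13) and (18),

$$Y+\lambda^{-1/4}D\lesssim\delta:=(\tau^{-1/5}+\epsilon^{1/4})D. \tag{19}$$

### 2.6. Damping of the threshold resonance

We have $e^{-i\theta}m_s=\int\mathcal Dq$ and

$$\int\mathcal BF=\ell(F):=\int(T^2F+Q^2\bar F).$$

Since $\int\Lambda q=0$, equations (8), (14) and (15) give

$$e^{-i\theta}m_s=b\,\ell(\Lambda v)+\ell(Vv)+O(\epsilon^{3/4}\lambda^{-1}D).$$

By Lemma 2 and (19), $v$ equals

$$\mathcal Cq_0=T^2q_0-Q^2\bar q_0$$

up to an error $O(\lambda^{-1/2}\delta)$ in $\|\cdot\|_-$. This function is the threshold resonance. We evaluate both terms on it.

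For the dilation term, integration by parts gives $\ell(\Lambda v)=\int y(Q^2)'(v-\bar v)$. On the resonance this equals $-2(q_0-\bar q_0)$. Since $b=\frac43\epsilon+O(\epsilon^2)$, the contribution to the coefficient of $q_0$ is $-\frac83\epsilon$.

For the loss term we use (6). The contributions of $(1+2h)Q^2$ to the coefficient of $q_0$ cancel, leaving

$$-2\epsilon\int Q^2(T^4-Q^4)=-2\epsilon\Big(\frac23-\frac43\Big)=+\frac43\epsilon .$$

The sum is $-\frac43\epsilon$. Now $\tau\partial_\tau=\lambda\partial_s$, and $\epsilon\lambda^{1/2}\delta\lesssim\epsilon^{7/10}D$ by (13). Hence, for some absolute constant $k\in\mathbb C$,

$$\tau m_\tau=-\frac43\epsilon\Big(\frac{\lambda}{2\pi i}\Big)^{1/2}m+k\epsilon\lambda^{1/2}e^{2i\theta}\bar m+O(\epsilon^{7/10}D). \tag{20}$$

The term in $\bar m$ oscillates. To remove it, put

$$n=m+ik\epsilon\lambda^{-1/2}e^{2i\theta}\bar m=m+O(\epsilon D).$$

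Since $2\theta_s=1+2\omega$ and $|\lambda_s|\lesssim1$, the function $n$ satisfies (20) without that term. Therefore

$$\tau|n|_\tau\le-\frac{2}{3\sqrt\pi}\,\epsilon\lambda^{1/2}|n|+C\epsilon^{7/10}D .$$

By (13), the damping coefficient is at least $2\kappa$ for $\tau\ge1/\epsilon$, and it is positive before that time. As $\epsilon^{-2\kappa}\le2$, integration gives

$$|n|\le4K_0\epsilon(\tau_0/\tau)^{2\kappa}+C\epsilon^{7/10}\kappa^{-1}D\le\big(\tfrac14+C\epsilon^{1/5}\big)D .$$

Thus $|m|\le D/3$ and $Z\le2D/3$. This improves the first bound in (12).

### 2.7. The far field and the end of the proof

We bound $X$ by testing with wave packets, following Ifrim and Tataru [22]. Define $\psi$ by

$$ae^{i\theta}v(s,ax)=\tau^{-1/2}e^{ix^2/2\tau}\psi(\tau,x/\tau),$$

so that $X=\|\psi\|_\infty$. By Lemma 2 and (19),

$$\sup_{|\xi|\le3\tau^{-1/2}}|\psi|\lesssim\epsilon,\qquad \tau^{-1/4}\|\psi_\xi\|_{L^2(|\xi|\ge\tau^{-1/2})}\lesssim\delta .$$

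In (5), the terms with coefficients in $\mathcal S$ are $O(\lambda^{-1/2}D)$ in $\|\cdot\|_+$. For $|\xi|\ge\tau^{-1/2}$, that is $|y|\ge\sqrt\lambda$, we therefore have

$$\tau\psi_\tau=\frac{i}{2\tau}\psi_{\xi\xi}+(i-\epsilon)|\psi|^2\psi+O\big(\lambda e^{-\sqrt\lambda/8}D\big).$$

The last term is $O(\delta)$.

Take a nonnegative $\chi\in C_c^\infty(-1,1)$ of integral one. For $|\xi|\ge2\tau^{-1/2}$, set

$$\gamma(\tau,\xi)=\int\chi(r)\,\psi(\tau,\xi+\tau^{-1/2}r)\,dr .$$

Throughout the averaging interval, $\psi$ differs from $\gamma$ by $O(\delta)$. One integration by parts and Cauchy–Schwarz give $\tau\gamma_\tau=(i-\epsilon)|\gamma|^2\gamma+O(\delta)$. Consequently

$$\tau|\gamma|_\tau\le-\epsilon|\gamma|^3+C\big(\epsilon\tau^{-1/5}+\epsilon^{5/4}\tau^{-\kappa}\big)+C\epsilon^{17/4}.$$

For each fixed $\xi\ne0$, this inequality starts at $\tau=\max(\tau_0,4\xi^{-2})$, where $|\gamma|\lesssim\epsilon$. Whenever $|\gamma|\ge\epsilon$, the cubic term dominates the last term. Integrating the other terms gives

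$$X\lesssim\epsilon+\epsilon^{5/4}\min(\log\tau,\epsilon^{-1/2})\lesssim\epsilon^{3/4}. \tag{21}$$

This improves the remaining bound in (12). By continuity, all the estimates hold for every $t\ge0$.

By (13) and (21), $\|v\|_\infty\lesssim\epsilon\tau^{-1/2}$ for $\tau\le1/\epsilon$, and $\|v\|_\infty\lesssim\epsilon^{5/4}$ afterwards. Moreover, $P=Qe^{i\epsilon h}+O(\epsilon^2)$ in $L^\infty$. Finally, $(a^{-2})_t=2b=\frac83\epsilon+O(\epsilon^2)$ and $a(0)=1+O(\epsilon)$. These facts give (3) and prove Theorem 1. ∎

## 3. Applications to the NCVA for the NLS

Throughout this section $\epsilon$ is small. We measure the relative error modulo a constant phase:

$$\mathcal E(t)=\min_{\varphi\in\mathbb R}\frac{\|u(t)-e^{i\varphi}u_A(t)\|_\infty}{\|u(t)\|_\infty}.$$

### 3.1. Four-parameter ansatz

**Corollary 3.** *For $u$ as in Theorem 1 and $u_A=a_*Q(a_*x)$, we have $\mathcal E(t)\lesssim\epsilon$ for all $t\ge0$. There is a $t_0$, independent of $\epsilon$, such that $\mathcal E(t)\gtrsim\epsilon$ for all $t\ge t_0$.*

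*Proof.* The upper bound is immediate from (3). For the lower bound, (3) shows that $u(t,1/a)/u(t,0)$ has argument

$$\epsilon h(1)+O\big(\epsilon(1+t)^{-1/2}+\epsilon^{5/4}\big),$$

and $h(1)>0$. The corresponding ratio for $e^{i\varphi}u_A$ is positive. ∎

### 3.2. Six-parameter ansatz

**Theorem 4.** *Let $u(0)=Q$, and let $u_A$ be given by (2) with $A(0)=\eta(0)=1$ and $\mu(0)=0$. Put*

$$\nu=\frac14+\frac3{4\pi^2},\qquad t_\epsilon=c_1\epsilon^{-1-1/\nu}=c_1\epsilon^{-(5\pi^2+3)/(\pi^2+3)} .$$

*For suitable absolute constants $c_1,C_2>0$,*

$$\mathcal E(t)\lesssim\epsilon(1+\epsilon t)^\nu\ \text{ on }[0,t_\epsilon],\qquad
\mathcal E(t)\gtrsim\epsilon(1+\epsilon t)^\nu\ \text{ on }[C_2/\epsilon,\,t_\epsilon].$$

*In particular, $\mathcal E(t_\epsilon)$ is bounded below independently of $\epsilon$.*

*Proof.* Put $z_1=\eta^2/A^2-1$ and $z_2=\pi\mu/A^2$. Primes denote derivatives in the time $\varsigma$ defined by $d\varsigma=\eta^2dt$. Then (2) becomes

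$$z_1'=-\frac2\pi z_2+\alpha_-\epsilon,\qquad z_2'=\frac2\pi z_1+\alpha_+\epsilon\frac{z_2}{1+z_1},\qquad\alpha_\pm=\frac43\pm\frac4{\pi^2}.$$

This system has an equilibrium $z^*=(O(\epsilon^2),\pi\alpha_-\epsilon/2)$. The complex deviation $\zeta=(z_1-z_1^*)+i(z_2-z_2^*)$ satisfies $|\zeta(0)|\asymp\epsilon$. While $|\zeta|\le c_0$, for a small absolute constant $c_0$,

$$\zeta'=\frac{2i}\pi\zeta+\frac{\alpha_+\epsilon}2(\zeta-\bar\zeta)+O(\epsilon^2|\zeta|+\epsilon|\zeta|^2).$$

The substitution $\zeta_1=\zeta+\frac{i\pi}8\alpha_+\epsilon\bar\zeta$ removes the term in $\bar\zeta$. Thus

$$(\log|\zeta_1|)'=\tfrac12\alpha_+\epsilon+O(\epsilon^2+\epsilon|\zeta|)\ge\tfrac14\alpha_+\epsilon .$$

It follows that $|\zeta|$ reaches $c_0$ at some $\varsigma\lesssim\epsilon^{-1}\log(1/\epsilon)$. Up to that time, $\int(\epsilon^2+\epsilon|\zeta|)\,d\varsigma\lesssim1$, and so

$$|\zeta|\asymp\epsilon e^{\alpha_+\epsilon\varsigma/2}.$$

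The half-mass $\mathcal N=A^2/\eta$ obeys

$$(\log\mathcal N)'=-\frac{4\epsilon}{3(1+z_1)},\qquad \frac{d}{dt}\mathcal N^{-2}=\frac83\epsilon(1+z_1).$$

The first identity gives $\mathcal N\asymp e^{-4\epsilon\varsigma/3}$. Since $|\zeta_1|$ increases, the second gives $\mathcal N=a_*(1+O(|\zeta|))$. Therefore

$$|\zeta|\asymp\epsilon(1+\epsilon t)^{3\alpha_+/16}=\epsilon(1+\epsilon t)^\nu .$$

In particular, $|\zeta|\le c_0$ on $[0,t_\epsilon]$ if $c_1$ is small.

Now $\eta=\mathcal N(1+z_1)$ and $A=\mathcal N(1+z_1)^{1/2}$. The quantity

$$d=|A/a_*-1|+|\eta/a_*-1|+|\mu|/a_*^2$$

therefore satisfies $|\zeta|-C\epsilon\lesssim d\lesssim|\zeta|$.

The tangent directions $Q,\ yQ',\ iy^2Q,\ iQ$ of the ansatz are linearly independent over $\mathbb R$. So the relative distance from $u_A$ to the phase orbit of $a_*Q(a_*x)$ is comparable to $d$. By Corollary 3, $u$ lies within relative distance $O(\epsilon)$ of that orbit. Both bounds follow, the lower one as soon as $(1+\epsilon t)^\nu$ exceeds a large constant. ∎

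For $t=O(1/\epsilon)$, Theorem 4 confirms the accuracy reported in [3]. At much later times the two additional parameters destroy it. They form an unstable focus, while the true solution stays close to a soliton.

### 3.3. Decay of large solutions

Theorem 1 gives, uniformly in $t\ge0$,

$$\|u(t)\|_\infty=(1+O(\epsilon))\,(1+8\epsilon t/3)^{-1/2}.$$

Thus, for every small $\epsilon$, the bound $\|u\|_\infty\lesssim(t\log t)^{-1/2}$ of [11, 12] fails on a nonempty open subset of the even functions in $\Sigma$. The strong dissipation hypothesis of [12] therefore cannot be dropped, although it can be dropped for the $L^2$ bound [13].

## 4. Conclusions & Future Challenges

For density dependent loss, we have replaced the numerical validation of the NCVA by two-sided error bounds. The four-parameter reduction has relative error $O(\epsilon)$ for all time, and this order is optimal. The six-parameter reduction has a lifespan of exact order $\epsilon^{-(5\pi^2+3)/(\pi^2+3)}\approx\epsilon^{-4.07}$. The global result rests on the negative coefficient $-\frac83+\frac43$ that leads to (20).

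The results require small $\epsilon$ and data that are even up to a translation and a boost, and they leave the overall phase free. Evenness is used in the modulation (4) and in the smoothing estimate (17). The linear loss and polariton examples of [3] are not treated. It remains open to remove the parity assumption, to prove convergence to an exact self-similar solution, and to find the largest $\epsilon$ for which the pure $t^{-1/2}$ decay occurs.

## References

1. D. J. Kaup, T. I. Lakoba, J. Math. Phys. 37 (1996) 3442.
2. C. R. Galley, Phys. Rev. Lett. 110 (2013) 174301.
3. J. Rossi, R. Carretero-González, P. G. Kevrekidis, arXiv:1508.07040.
4. S. Chávez Cerda, S. B. Cavalcanti, J. M. Hickmann, Eur. Phys. J. D 1 (1998) 313.
5. Y. Silberberg, Opt. Lett. 15 (1990) 1005.
6. S. Cuccagna, D. E. Pelinovsky, arXiv:1302.1215.
7. Y. Li, J. Lührmann, arXiv:2408.15427.
8. Y. Li, arXiv:2510.17763.
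9. Q. Lin, arXiv:1110.6540.
10. R. W. S. Westdorp, H. J. Hupkes, arXiv:2404.01755.
11. A. Shimomura, Comm. Partial Differential Equations 31 (2006) 1407.
12. N. Kita, A. Shimomura, J. Math. Soc. Japan 61 (2009) 39.
13. N. Kita, H. Miyazaki, T. Sato, arXiv:2605.15837.
14. M. I. Weinstein, SIAM J. Math. Anal. 16 (1985) 472.
15. N. R. Pereira, L. Stenflo, Phys. Fluids 20 (1977) 1733.
16. D. J. Kaup, Phys. Rev. A 42 (1990) 5689.
17. S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, SIAM J. Math. Anal. 39 (2007) 1070.
18. Y. Martel, Probab. Math. Phys. 3 (2022) 839.
19. N. Hayashi, P. I. Naumkin, Amer. J. Math. 120 (1998) 369.
20. B. Harrop-Griffiths, Comm. Partial Differential Equations 41 (2016) 282.
21. T. Kato, Math. Ann. 162 (1966) 258.
22. M. Ifrim, D. Tataru, Nonlinearity 28 (2015) 2661.
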